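\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal H}
\newcommand{\Lp}{\mathcal H_\parallel}
\newcommand{\EE}{\mathcal E_\lambda}
\newcommand{\E}{\dot{\mathsf E}}
\newcommand{\Ar}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\af}{\mathfrak a}
\newcommand{\dhalf}{D_t^{1/2}}
\newcommand{\Htr}{\dot H^{1/4}_{\partial_t-\Delta_x}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

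\begin{document}

\title[A short proof for the parabolic Regularity problem]{A short solution of the $L^p$ Regularity problem for parabolic operators with transversally independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dindo\v{s}, Pipher and Ulmer. Let $A$ be a real, bounded, measurable, elliptic matrix that does not depend on the spatial variable transversal to the boundary. Then the $L^p$ Regularity problem for $\partial_tu-\divg(A\nabla u)=0$ above a Lipschitz graph is solvable in an interval $(1,p_0)$, dual to the interval of solvability of the adjoint Dirichlet problem. We bound the nontangential maximal function of $\nabla u$ pointwise in terms of the datum and the conormal derivative. We then estimate the conormal derivative by one integration by parts and one consequence of the parabolic Kato estimate. All exponents are treated at once, without Hardy--Sobolev spaces, extrapolation of solvability, or $L^p$ estimates for the inhomogeneous Dirichlet problem.
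\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the $L^p$ Regularity problem for the equation
\begin{equation}\label{pde}
\LL u:=\partial_tu-\divg(A\nabla u)=0\quad\text{in }\Omega=\mathcal O\times\R,
\end{equation}
where $\mathcal O=\{(x,x_{n+1}):x_{n+1}>\phi(x)\}$ and $\phi:\R^n\to\R$ is Lipschitz. The matrix $A=[a_{ij}]$ is real and measurable, and it need not be symmetric. We assume that
\begin{equation}\label{coef}
A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2\quad(\xi\in\R^{n+1}),\qquad \|A\|_{L^\infty}\le\Lambda,\qquad A(x,x_{n+1},t)=A(x,t).
\end{equation}
The problem is to bound the nontangential maximal function of $\nabla u$ in $L^p$ when the boundary datum has one spatial derivative and half a time derivative in $L^p$.

For elliptic equations with symmetric coefficients of this kind, the Dirichlet and Regularity problems were solved in $L^2$ in \cite{JK} and \cite{KP}. Hofmann, Kenig, Mayboroda and Pipher removed the symmetry, using the solution of the Kato problem \cite{AHLMT}. They solved the Dirichlet problem for large exponents \cite{HKMP1} and the Regularity problem for the dual ones \cite{HKMP2}.

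In the parabolic case, Auscher, Egert and Nystr\"om proved the Kato estimate \cite{AEN} and solved the Dirichlet problem \cite{AEN2}. A simpler proof of the Kato estimate is in \cite{AtEN}. The Regularity problem under \eqref{coef} was solved by Dindo\v{s}, Pipher and Ulmer \cite{DPU}, following work on coefficients that satisfy a Carleson condition \cite{DLP}. Both of these papers go through an inhomogeneous adjoint problem, as does the recent elliptic paper \cite{PPU}. For general coefficients, Regularity implies adjoint Dirichlet solvability \cite{DinD}, and the converse holds provided the Regularity problem is solvable for at least one exponent \cite{DinN,Din}. We know of no proof of the theorem below other than that of \cite{DPU}.

\subsection{Main result and methodology}
We reprove the main theorem of \cite{DPU}.

\begin{theorem}\label{MainT}
Let $\Omega$ and $A$ be as in \eqref{pde}--\eqref{coef}, and let $\LL^*=-\partial_t-\divg(A^*\nabla\cdot)$. If $1<p<\infty$ and the $L^{p'}$ Dirichlet problem for $\LL^*$ is solvable in $\Omega$, then so is the $L^p$ Regularity problem for $\LL$. Consequently there is $p_0\in(1,\infty]$ such that the $L^p$ Regularity problem is solvable for all $1<p<p_0$, and $(p_0',\infty)$ is the interval of solvability of the Dirichlet problem for $\LL^*$.
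\end{theorem}

By \cite{DinD}, the interval $(1,p_0)$ cannot be enlarged.

The proof in \cite{DPU} dualizes $\wt N(\nabla u)$. This produces a solution of $\LL^*v=\divg\vec h$, for which the estimates of \cite{U} are needed, and repeated integration by parts then leaves a list of eleven bounds. The area function bounds on that list are proved for $p\le2$ by interpolation with the Hardy--Sobolev space of \cite{DinN}. The full range of $p$ comes from the extrapolation theorem of \cite{DinN}.

Our proof has two steps. Let $f$ be the datum of $u$ and $\psi$ its conormal derivative.

\smallskip\noindent\emph{A Rellich inequality.} To bound $\psi$ in $L^p$ one only has to pair it with solutions $v$ of the homogeneous adjoint equation. We extend $f$ by $\partial_\lambda(\lambda\EE^mf)$, where $\lambda=x_{n+1}$ and $\EE$ is the resolvent of the tangential operator. Since this extension is itself a $\lambda$-derivative, one integration by parts suffices. Two area functions remain, one of $f$ and one of $v$. The same lemma (Lemma \ref{L:key}) bounds both, for every exponent.

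\smallskip\noindent\emph{A pointwise bound.} We bound $\wt N(\nabla u)$ by maximal functions of $\psi$, $\nabla_xf$ and $\dhalf f$. The test function that achieves this is the second difference in $\lambda$ of a potential on the whole space. This step uses only interior estimates and the Gaussian upper bound.

\smallskip
The two deep results that we quote, the Kato estimate and the Dirichlet theorem of \cite{AEN2}, are also used in \cite{DPU}. We use no result of \cite{DPU}, \cite{DinN} or \cite{U}.

Several ideas are borrowed. The plan of proving a Rellich inequality first is that of \cite{HKMP2}, where the maximal function is then recovered from $L^p$ bounds for layer potentials. See also \cite[Theorem 9.1]{AM} and the Cotlar-type inequalities of \cite{AAAHK}; our pointwise bound takes the place of these tools. Extensions adapted to the tangential operator appear in \cite{HKMP2,AEN2,DPU}. Lemma \ref{L:key} is an $L^p$ form of the Coifman--Meyer principal part approximation, as used in \cite{AHLMT,AtEN}, and the splitting \eqref{split} also comes from the proof of the Kato estimate. Applied to $v$, the lemma corresponds to the Carleson and commutator bounds of \cite{HKMP2,DPU}. Our contribution is the choice of the extension, the test function of Section \ref{SN}, and the use of a single lemma for both $f$ and $v$.

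\section{Formulation of the Regularity problem}\label{SF}

The bi-Lipschitz map $(x,x_{n+1},t)\mapsto(x,x_{n+1}-\phi(x),t)$ preserves the form of \eqref{pde}--\eqref{coef}, the energy class and the boundary norms. It changes the $L^p$ norms of nontangential maximal functions by bounded factors. We therefore take $\Omega=\R^{n+1}_+\times\R$ from now on.

We write $z=(x,t)$ for points of $\partial\Omega=\R^n\times\R$ and $Y=(z,\lambda)$ for points of $\R^{n+2}$, so that $\nabla=(\nabla_x,\partial_\lambda)$. Put $\|z\|=\max(|x_1|,\dots,|x_n|,|t|^{1/2})$ and $\|Y\|=\max(\|z\|,|\lambda|)$. The corresponding open balls are the boundary cubes $Q_r(z)$, of measure $\approx r^{n+2}$, and the solid cubes $W_r(Y)$. Let $T_r(z)=Q_r(z)\times(0,r)$. The norms $\|\cdot\|_p$ and the pairing $\langle\cdot,\cdot\rangle$ are taken on $\partial\Omega$. We denote by $M$ the maximal operator over boundary cubes, and by $M_x$, $M_t$ the maximal operators in $x$ and in $t$. An operator in $z$ acts on a function on $\Omega$ for each fixed $\lambda$.

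\subsection{Parabolic Sobolev spaces and energy solutions}
Let $\D$ be the Fourier multiplier whose symbol $\rho(\xi,\tau)>0$ is defined by $|\xi|^2\rho^{-2}+\tau^2\rho^{-4}=1$. For $1<p<\infty$ the space $\dot L^p_{1,1/2}$ has the norm
\[
\|\D f\|_p\approx\|\nabla_xf\|_p+\|\dhalf f\|_p;
\]
see \cite{FR,DinD}. With $H_t$ the Hilbert transform, $\partial_t=\dhalf H_t\dhalf$.

We recall the energy theory of \cite{AEN}. The space $\E$ is the closure of $C_c^\infty(\overline\Omega)$, modulo constants, for the norm $\|\nabla u\|_{L^2(\Omega)}+\|\dhalf u\|_{L^2(\Omega)}$. Its trace space is $\Htr$, normed by $\|\D^{1/2}f\|_2$. The subspace $\E_0$ of functions with trace zero is the closure of $C_c^\infty(\Omega)$. Set
\[
\af(u,v)=\iint_\Omega A\nabla u\cdot\nabla v+H_t\dhalf u\,\dhalf v .
\]
Each $f\in\Htr$ is the trace of a unique $u\in\E$ with $\af(u,\cdot)=0$ on $\E_0$. This $u$ is the \emph{energy solution}, and it depends continuously on $f$. Energy solutions $v$ for $\LL^*$ are defined by $\af(\cdot,v)=0$ on $\E_0$.

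\subsection{The boundary value problems}
Let $\Gamma_a(z)=\{(y,\lambda):\|y-z\|<a\lambda\}$. For a function $U$ on $\Omega$ put
\begin{align*}
N_a(U)(z)&=\sup_{\Gamma_a(z)}|U|,&
\wt N_a(U)(z)&=\sup_{(y,\lambda)\in\Gamma_a(z)}\Big(\fint_{W_{\lambda/2}(y,\lambda)}|U|^2\Big)^{1/2},\\
\Ar_a(U)(z)&=\Big(\iint_{\Gamma_a(z)}|U|^2\frac{dy\,d\lambda}{\lambda^{n+3}}\Big)^{1/2},&
\V(U)(z)&=\Big(\int_0^\infty|U(z,\lambda)|^2\frac{d\lambda}\lambda\Big)^{1/2},
\end{align*}
and $S_a(v)=\Ar_a(\lambda\nabla v)$. We omit $a$ when $a=1$. Different apertures give comparable $L^p$ norms \cite{CMS}. By Fubini's theorem and H\"older's inequality,
\begin{equation}\label{tent}
\iint_\Omega|U_1U_2|\frac{dz\,d\lambda}\lambda\lesssim\|\Ar(U_1)\|_p\|\Ar(U_2)\|_{p'}.
\end{equation}

\begin{definition}
Let $1<p<\infty$. The Regularity problem $(R)_p$ is solvable if the energy solution satisfies $\|\wt N(\nabla u)\|_p\lesssim\|\D f\|_p$ for all $f\in\dot L^p_{1,1/2}\cap\Htr$. The Dirichlet problem $(D)_p$ is solvable if $\|\wt N(u)\|_p\lesssim\|f\|_p$ for all $f\in L^p\cap\Htr$.
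\end{definition}

\subsection{Known results}
We use the interior estimates of Caccioppoli, Moser and Nash \cite{Aro,LSU}. There is $\alpha\in(0,1)$ such that, if $\LL w=\varphi$ or $\LL^*w=\varphi$ weakly in $W_{2r}$, then
\begin{equation}\label{int}
\sup_{W_r}|w|+r^\alpha[w]_{C^\alpha(W_r)}+r\Big(\fint_{W_r}|\nabla w|^2\Big)^{1/2}\lesssim\fint_{W_{2r}}|w|+r^2\|\varphi\|_{L^\infty(W_{2r})}.
\end{equation}
The H\"older seminorm is the parabolic one, and the factor $2$ may be replaced by any number greater than $1$. We also use the Fefferman--Stein inequality \cite{FS},
\begin{equation}\label{FS}
\|\V(MU)\|_p\lesssim\|\V(U)\|_p,\qquad1<p<\infty.
\end{equation}

The first main input is the Dirichlet theorem, which applies to $\LL^*$ after reversing time.

\begin{theorem}[{\cite[Theorem 1.5]{AEN2}}]\label{T:Dir}
The parabolic measure of $\LL^*$ belongs to $A_\infty(dz)$.
\end{theorem}

Solvability of $(D)_q$ is equivalent to a reverse H\"older inequality with exponent $q'$ for the density of this measure \cite{Ny,AEN2}, and such inequalities self-improve. Hence the exponents $q$ for which $(D)_q$ is solvable for $\LL^*$ form an interval $(q_0,\infty)$ with $1\le q_0<\infty$. Let
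\[
\T=\Htr\cap L^1\cap L^\infty .
\]
For $q>q_0$ and $g\in\T$, the adjoint energy solution $v$ with datum $g$ satisfies
\begin{equation}\label{SN-bound}
\|S(v)\|_q\lesssim\|N(v)\|_q\lesssim\|g\|_q .
\end{equation}
The second inequality is $(D)_q$ combined with \eqref{int}. The first is a classical consequence of $A_\infty$; see \cite{Riv} and \cite[Remark 2]{DPP}. As the latter states it on spatially bounded domains, we recall a proof for the half-space in Section \ref{SS}.

The second main input concerns the tangential operator $\Lp=\partial_t-\divg_x(A_\parallel\nabla_x\cdot)$, where $A_\parallel=[a_{ij}]_{i,j\le n}$. Let $\mathsf E_\parallel=\{h\in L^2:\D h\in L^2\}$. For $\lambda>0$ the operator $I+\lambda^2\Lp$ is an isomorphism of $\mathsf E_\parallel$ onto its dual \cite[Lemma 4.1]{AtEN}. Put
\[
\EE=(I+\lambda^2\Lp)^{-1},\qquad\Theta_\lambda=\lambda\EE\divg_x,\qquad\wt\Theta_\lambda=\lambda\EE^*\divg_x .
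\]

\begin{theorem}[The parabolic Kato estimate, \cite{AEN}, {\cite[(1.3)]{AtEN}}]\label{T:Kato}
For $h\in\mathsf E_\parallel$,
\[
\int_0^\infty\|\lambda\Lp\EE h\|_2^2\,\frac{d\lambda}\lambda\lesssim\|\D h\|_2^2 .
\]
\end{theorem}

We need three more basic facts about $\EE$. The uniform bounds of \cite[Lemma 4.3]{AtEN} give
\begin{equation}\label{res}
\begin{gathered}
\|\EE h\|_2+\|\lambda\D\EE h\|_2\lesssim\|h\|_2,\qquad\|\Theta_\lambda\vec h\|_2+\|\lambda\D\Theta_\lambda\vec h\|_2\lesssim\|\vec h\|_2,\\
\|\lambda\Lp\EE h\|_2+\|\D\EE h\|_2\lesssim\|\D h\|_2 .
\end{gathered}
\end{equation}
(For the last one, write $h-\EE h=\lambda^2\EE\Lp h$ and apply parts (ii) and (iii) of that lemma.) By \cite[Lemma 4.4]{AtEN}, for measurable sets $E$ and some $\beta>0$,
\begin{equation}\label{off}
\|\Theta_\lambda\vec h\|_{L^2(E)}\lesssim e^{-\beta\dist(E,\supp\vec h)/\lambda}\|\vec h\|_2 .
\end{equation}
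Finally, it is shown in \cite{AEN2}, from Aronson's Gaussian bound, that the kernel of $\EE^k$ is at most $C\mathbf 1_{t>s}\lambda^{-2k}(t-s)^{k-1-n/2}e^{-(t-s)/\lambda^2}e^{-\beta|x-y|^2/(t-s)}$ in absolute value. Hence, with a smaller $\beta$,
\begin{equation}\label{ker}
|\EE^kh(z)|\lesssim\lambda^{-n-2}\int e^{-\beta\|z-z'\|/\lambda}|h(z')|\,dz',\qquad k\ge n+1 .
\end{equation}
Theorem \ref{T:Kato} and \eqref{res}--\eqref{ker} hold equally for $\Lp^*$, $\EE^*$ and $\wt\Theta_\lambda$.

\section{Solvability of the Regularity problem: reduction to three bounds}\label{SR}

In Sections \ref{SR}--\ref{SN}, $u$ is the energy solution with datum $f\in C_c^\infty(\partial\Omega)$, and $v$ is the adjoint energy solution with datum $g\in\T$. We write $b=Ae_{n+1}$ for the last column of $A$, and set
\[
c=(a_{n+1,j})_{j\le n},\qquad G_k=\lambda\Lp\EE^kf,\qquad f^*=M_xM_t\big(|\nabla_xf|+|\dhalf f|\big).
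\]

\subsection{The list of outstanding estimates}
The following bounds hold for every $1<p<\infty$, whether or not any boundary value problem is solvable. The first two are proved in Section \ref{SA} and the third in Section \ref{SN}.

\begin{proposition}\label{P:area}
We have
\begin{align}
\|\Ar(G_k)\|_p&\lesssim\|\D f\|_p\qquad\text{for each }k\ge n+2,\label{B1}\\
\|\Ar(\wt\Theta_\lambda(cv))\|_p&\lesssim\|N(v)\|_p+\|S(v)\|_p.\label{B2}
\end{align}
\end{proposition}

\begin{proposition}\label{P:point}
Suppose that $u$ has a conormal derivative $\psi\in L^p$, in the sense that
\begin{equation}\label{conormal}
\af(u,K)=\langle\psi,K|_{\partial\Omega}\rangle\qquad\text{for all $K\in\E$ with trace in $\T$}.
\end{equation}
Then, at every point of $\partial\Omega$,
\begin{equation}\label{B3}
\wt N(\nabla u)\lesssim M\psi+Mf^* .
\end{equation}
\end{proposition}

\subsection{A formula for the conormal derivative}

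\begin{lemma}\label{L:id}
Let $m=n+2$ and $G=2m(2m-1)G_m-4m(m+1)G_{m+1}$. Then
\[
\af(u,v)=-\langle c\cdot\nabla_xf,g\rangle+\lim_{\varepsilon\to0}\int_\varepsilon^{1/\varepsilon}\Big[\langle\EE G,\lambda b\cdot\nabla v\rangle-\langle G_m,\lambda\partial_\lambda v\rangle+\langle G,\wt\Theta_\lambda(cv)\rangle\Big]\frac{d\lambda}\lambda .
\]
\end{lemma}

\begin{proof}
The map $\lambda\mapsto\EE^kf$ is smooth from $(0,\infty)$ to $\mathsf E_\parallel$. We have $\partial_\lambda\EE^kf=-2kG_{k+1}$ and $\lambda G_{k+1}=\EE^kf-\EE^{k+1}f$. Therefore the function
\[
F=\partial_\lambda(\lambda\EE^mf)=(1-2m)\EE^mf+2m\EE^{m+1}f
\]
satisfies
\begin{equation}\label{Fid}
\Lp F=\partial_\lambda G_m,\qquad\partial_\lambda F=\EE G .
\end{equation}
By \eqref{res}, with constants depending on $f$,
\begin{equation}\label{apriori}
\|G_k(\lambda)\|_2+\|\D\EE^kf\|_2\le C\min(1,\lambda^{-1}),\qquad\|F(\lambda)-f\|_2\le C\lambda .
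\end{equation}
Thus $F\in\E$ and $u-F\in\E_0$, so $\af(u,v)=\af(F,v)$. Also $\|v(\lambda)-g\|_2\le\lambda^{1/2}\|\partial_\lambda v\|_{L^2(\Omega)}$, so $v(\lambda)\in\mathsf E_\parallel$ for almost every $\lambda$. Splitting $A$ into $A_\parallel$, $c$ and $b$, and using \eqref{Fid}, we obtain
\begin{equation}\label{slices}
\af(F,v)=\int_0^\infty\Big[\langle\partial_\lambda G_m,v\rangle+\langle c\cdot\nabla_xF,\partial_\lambda v\rangle+\langle\EE G,b\cdot\nabla v\rangle\Big]d\lambda .
\end{equation}
The function $J(\lambda)=\langle G_m+c\cdot\nabla_xF,v\rangle$ is locally absolutely continuous. Since $c$ does not depend on $\lambda$, the first two terms in \eqref{slices} add up to
\[
J'-\langle G_m,\partial_\lambda v\rangle-\langle c\cdot\nabla_x\EE G,v\rangle
=J'-\langle G_m,\partial_\lambda v\rangle+\lambda^{-1}\langle G,\wt\Theta_\lambda(cv)\rangle .
\]
It remains to find the limits of $J$. By \eqref{apriori}, $J(\lambda)=O(\lambda^{-1/2})$ as $\lambda\to\infty$. As $\lambda\to0$, we have $v(\lambda)\to g$ in $L^2$, while $G_m$ and $\nabla_xF$ stay bounded in $L^2$. Moreover $\nabla_xF\to\nabla_xf$ weakly, and $|\langle G_m,h\rangle|\lesssim\lambda\|\D f\|_2\|\D h\|_2$ for $h\in C_c^\infty$, so that $G_m\to0$ weakly. Hence $J(\lambda)\to\langle c\cdot\nabla_xf,g\rangle$.
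\end{proof}

\subsection{Proof of Theorem \ref{MainT} modulo the three bounds}
Assume that $(D)_{p'}$ is solvable for $\LL^*$. The functions $G$ and $\EE G$ are linear combinations of $G_m$, $G_{m+1}$ and $G_{m+2}$. By Lemma \ref{L:id}, \eqref{tent}, Proposition \ref{P:area} and \eqref{SN-bound},
\[
|\af(u,v)|\lesssim\|\D f\|_p\big(\|g\|_{p'}+\|S(v)\|_{p'}+\|N(v)\|_{p'}\big)\lesssim\|\D f\|_p\|g\|_{p'} .
\]
So the linear functional $g\mapsto\af(u,v)$ on $\T$ is represented by a function $\psi$ with $\|\psi\|_p\lesssim\|\D f\|_p$. Since $\af(u,K)$ depends only on the trace of $K$, \eqref{conormal} holds. Proposition \ref{P:point} now gives
\[
\|\wt N(\nabla u)\|_p\lesssim\|\psi\|_p+\|f^*\|_p\lesssim\|\D f\|_p .
\]

A general $f\in\dot L^p_{1,1/2}\cap\Htr$ is, modulo constants, a limit in both norms of functions in $C_c^\infty$. To see this, truncate $\hat f$ smoothly to a large annulus; the result lies in $L^2\cap L^p$ with all its derivatives and can be cut off. The gradients of the corresponding solutions converge in $L^2(\Omega)$, and the estimate passes to the limit by Fatou's lemma. Thus $(R)_p$ is solvable, and the theorem follows with $p_0=q_0'$.\qed

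\section{Area function estimates}\label{SA}

\subsection{The main lemma}
For a continuous function $w$ on $\Omega$, let $\osc w(z,\lambda)$ denote the oscillation of $w(\cdot,\lambda)$ on $Q_\lambda(z)$.

\begin{lemma}\label{L:key}
Let $\vec a\in L^\infty(\partial\Omega;\R^n)$, and let $w$ be continuous on $\Omega$ with $w(\cdot,\lambda)\in L^2$ for each $\lambda$. Then for $1<p<\infty$,
\[
\|\Ar(\Theta_\lambda(\vec aw))\|_p\lesssim\|\vec a\|_\infty\big(\|N(w)\|_p+\|\V(\osc w)\|_p\big).
\]
The same holds for $\wt\Theta_\lambda$.
\end{lemma}

\begin{proof}
We may assume that $\|\vec a\|_\infty=1$. Steps 1 and 2 are standard.

\emph{Step 1: a Carleson measure.} Given $\vec h\in L^2$, put $h_R=R\,\Theta_R\vec h$. By \eqref{res}, $\|\D h_R\|_2\lesssim\|\vec h\|_2$, and
\[
\lambda\Lp\EE h_R=\Theta_\lambda\vec h-\tfrac\lambda R\,\EE\Theta_R\vec h\longrightarrow\Theta_\lambda\vec h\quad\text{in $L^2$ as }R\to\infty .
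\]
Theorem \ref{T:Kato} and Fatou's lemma give
\begin{equation}\label{quad}
\int_0^\infty\|\Theta_\lambda\vec h\|_2^2\frac{d\lambda}\lambda\lesssim\|\vec h\|_2^2 .
\end{equation}
By \eqref{off}, summing over dyadic annuli extends $\Theta_\lambda$ to a linear map from $L^2+L^\infty$ to $L^2_{\rm loc}$. Let $\gamma(\cdot,\lambda)=\Theta_\lambda\vec a$. If $Q$ has radius $r\ge\lambda$, the same sum shows that $\|\Theta_\lambda(\mathbf 1_{(2Q)^c}\vec a)\|^2_{L^2(Q)}\lesssim(\lambda/r)|Q|$. Together with \eqref{quad} for $\vec h=\mathbf 1_{2Q}\vec a$, this shows that $d\nu=|\gamma|^2dz\,d\lambda/\lambda$ satisfies $\nu(Q\times(0,r))\lesssim|Q|$.

\emph{Step 2: Carleson embedding.} We claim that for continuous $U\ge0$,
\begin{equation}\label{emb}
\|\Ar(\gamma U)\|_p\lesssim\|N(U)\|_p .
\end{equation}
For $h\ge0$, Fubini's theorem and Carleson's inequality give
\[
\int\Ar(\gamma U)^2h\approx\iint_\Omega U(y,\lambda)^2\Big(\fint_{Q_\lambda(y)}h\Big)d\nu(y,\lambda)\lesssim\int N(U)^2Mh .
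\]
This proves \eqref{emb} for $p\ge2$. On the set $\{N(U)\le s\}$ we have $\Ar(\gamma U)=\Ar(\gamma\min(U,s))$. So the case $p=2$ yields
\[
|\{\Ar(\gamma U)>s\}|\lesssim|\{N(U)>s\}|+s^{-2}\int\min(N(U),s)^2 .
\]
Integration against $s^{p-1}ds$ proves \eqref{emb} for $p<2$.

\emph{Step 3: freezing $w$.} Fix $(z,\lambda)$ and write
\begin{equation}\label{freeze}
\Theta_\lambda(\vec aw(\cdot,\lambda))=w(z,\lambda)\gamma(\cdot,\lambda)+\Theta_\lambda\big(\vec a\,[w(\cdot,\lambda)-w(z,\lambda)]\big).
\end{equation}
Tile $\partial\Omega$ by closed cubes of radius $\lambda/4$. The oscillation of $w(\cdot,\lambda)$ on a tile is at most $\osc w(y,\lambda)$ for every $y$ in that tile. Adding over the tiles that meet $Q_{2^j\lambda}(z)$, $j\ge1$, we find
\[
\sup_{Q_{2^j\lambda}(z)}|w(\cdot,\lambda)-w(z,\lambda)|\lesssim\lambda^{-n-2}\int_{Q_{2^{j+1}\lambda}(z)}\osc w(y,\lambda)\,dy\lesssim2^{j(n+2)}M(\osc w)(z,\lambda).
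\]
By \eqref{off}, the $L^2$ average over $Q_\lambda(z)$ of the last term in \eqref{freeze} is therefore at most
\[
C\sum_{j\ge1}e^{-\beta2^{j-2}}2^{3j(n+2)/2}M(\osc w)(z,\lambda)\lesssim M(\osc w)(z,\lambda).
\]
For $y\in Q_\lambda(z)$ we have $|w(z,\lambda)|\le U(y,\lambda):=\sup_{Q_\lambda(y)}|w(\cdot,\lambda)|$. Hence
\[
\Ar(\Theta_\lambda(\vec aw))\lesssim\Ar(\gamma U)+\V(M(\osc w)).
\]
Since $N(U)\le N_2(w)$, the lemma follows from \eqref{emb} and \eqref{FS}.
\end{proof}

\subsection{Proof of \eqref{B2}}
By Lemma \ref{L:key} it suffices to show that $\V(\osc v)\lesssim S_4(v)$. This follows by Fubini's theorem from the familiar inequality
\begin{equation}\label{oscv}
\osc v(z,\lambda)\lesssim\lambda\Big(\fint_W|\nabla v|^2\Big)^{1/2},\qquad W=Q_{2\lambda}(z)\times(\lambda/2,2\lambda).
\end{equation}
To check \eqref{oscv}, write $W$ as the product of a spatial box $B$ and a time interval $I$. Let $\chi\in C_c^\infty(B)$ be a standard bump of integral one, and put $\bar v(t)=\int_Bv\chi$. The equation gives $\bar v'(t)=\int_BA^*\nabla v\cdot\nabla\chi$, so $\bar v$ varies on $I$ by at most $C\lambda\fint_W|\nabla v|$. By Poincar\'e's inequality on $B$, $\fint_W|v-\bar v(t_0)|\lesssim\lambda\fint_W|\nabla v|$ for any $t_0\in I$. Now apply \eqref{int} to $v-\bar v(t_0)$.\qed

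\subsection{Proof of \eqref{B1}}
We first note that for $k\ge n+1$,
\begin{equation}\label{smooth}
\|\Ar(\EE^kU)\|_p\lesssim\min\big(\|\Ar(U)\|_p,\|\V(U)\|_p\big).
\end{equation}
Indeed, let $\overline U(z,\lambda)=\fint_{Q_\lambda(z)}|U(\cdot,\lambda)|$. The kernel in \eqref{ker} changes by a bounded factor when either variable moves by $\lambda$. So $|\EE^kU|\lesssim M\overline U(z,\lambda)$ on $Q_\lambda(z)$, and $\Ar(\EE^kU)\lesssim\V(M\overline U)$. Since $\V(\overline U)\lesssim\Ar(U)$ and $\overline U\le MU$, \eqref{smooth} follows from \eqref{FS}.

Write $\zeta_\lambda(x,t)=\lambda^{-n-2}\zeta(x/\lambda,t/\lambda^2)$. Fix an even $\kappa\in C_c^\infty(\partial\Omega)$ of integral one, and put $\eta=\kappa*\kappa$ and $P_\lambda f=\eta_\lambda*f$. Littlewood--Paley theory gives
\begin{equation}\label{LP}
\Big\|\V\Big(\frac{f-P_\lambda f}\lambda\Big)\Big\|_p+\|\V(\lambda\partial_tP_\lambda f)\|_p+\sum_{j\le n}\|\V((\nabla_{x,t}\kappa)_\lambda*\partial_jf)\|_p\lesssim\|\D f\|_p .
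\end{equation}
In detail, these functions come from applying multipliers $\sigma(\lambda\xi,\lambda^2\tau)$ to $\D f$ or to $\partial_jf$, where $\sigma$ is $(1-\hat\eta)/\rho$, $i\tau\hat\eta/\rho$ or $i(\xi,\tau)\hat\kappa$. Since $\eta$ is even, each of these satisfies $|\partial_\xi^\mu\partial_\tau^l\sigma|\lesssim\min(\rho,\rho^{-1})\rho^{-|\mu|-2l}$ for all $\mu$ and $l$. So the parabolic Mikhlin theorem \cite{FR} applies, in its version with values in the Hilbert space $L^2(d\lambda/\lambda)$.

Splitting $f=(f-P_\lambda f)+P_\lambda f$, we obtain
\begin{equation}\label{split}
G_k=(\EE^{k-1}-\EE^k)\frac{f-P_\lambda f}\lambda+\EE^k(\lambda\partial_tP_\lambda f)-\sum_{j\le n}\EE^{k-1}\Theta_\lambda(\vec a_jw_j),
\end{equation}
where $\vec a_j$ is the $j$-th column of $A_\parallel$ and $w_j=P_\lambda\partial_jf$. The first two terms are bounded by \eqref{smooth} and \eqref{LP}. For the sum we use \eqref{smooth} and Lemma \ref{L:key}. Here $N(w_j)\lesssim M(\partial_jf)$, and since $\eta=\kappa*\kappa$,
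\[
\osc w_j(z,\lambda)\lesssim\sup_{Q_\lambda(z)}\big(\lambda|\nabla_xw_j|+\lambda^2|\partial_tw_j|\big)\lesssim M\big((\nabla_{x,t}\kappa)_\lambda*\partial_jf\big)(z).
\]
Thus $\|\V(\osc w_j)\|_p\lesssim\|\D f\|_p$ by \eqref{FS} and \eqref{LP}. This proves \eqref{B1}.\qed

\section{The nontangential maximal function estimate}\label{SN}

\subsection{A test function}
The operator $\LL^*$ is defined on all of $\R^{n+2}$ and commutes with translations in $\lambda$. So we can improve the decay of a potential by placing copies of its source below the boundary, where they do not affect the equation in $\Omega$.

\begin{lemma}\label{L:test}
Let $\varphi$ vanish outside $T_1(0)$, with $|\varphi|\le1$. There is $K\in\E$, continuous on $\overline\Omega$, such that
\begin{equation}\label{Keq}
\af(w,K)=\iint_\Omega w\varphi\qquad\text{for all }w\in\E_0 .
\end{equation}
Moreover, for $Y=(z,\lambda)\in\Omega$ and $R=1+\|Y\|$,
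\begin{equation}\label{Kest}
|K(Y)|\lesssim R^{-n-3},\qquad\fint_{W_{\lambda/8}(Y)}|\nabla K|\lesssim\lambda^{\alpha-1}R^{-n-3-\alpha}.
\end{equation}
In particular, the trace of $K$ belongs to $\T$.
\end{lemma}

\begin{proof}
Let $\Phi$ solve the backward Cauchy problem $\LL^*\Phi=\varphi$ in $\R^{n+2}$, with $\Phi=0$ for $t\ge1$. By the energy inequality, $\nabla\Phi\in L^2(\R^{n+2})$. By Aronson's Gaussian bound \cite{Aro}, the fundamental solution is at most $C\|Y-Y'\|^{-n-1}$. Hence $|\Phi(Y)|\lesssim(1+\|Y\|)^{-n-1}$. Define
\[
K(z,\lambda)=\Phi(z,\lambda)-2\Phi(z,\lambda+1)+\Phi(z,\lambda+2).
\]
Then $\LL^*K$ is bounded and compactly supported in $\R^{n+2}$, and it equals $\varphi$ in $\Omega$.

Taking difference quotients, we see that $\partial_\lambda\Phi$ and $\partial_\lambda^2\Phi$ solve the homogeneous adjoint equation away from $\supp\varphi$. Repeated use of \eqref{int} on cubes of radius comparable to $\|Y\|$ gives $|\partial_\lambda^2\Phi(Y)|\lesssim\|Y\|^{-n-3}$ for $\|Y\|\ge2$. This proves the first bound in \eqref{Kest}, on all of $\R^{n+2}$.

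It follows that $|K|+R^2|\LL^*K|\lesssim R^{-n-3}$ on $W_{R/2}(Y)$. By \eqref{int}, $|K-K(Y)|\lesssim(\lambda/R)^\alpha R^{-n-3}$ on $W_{\lambda/4}(Y)$. Applying \eqref{int} to $K-K(Y)$ on this smaller cube gives the second bound.

Finally, $K$ and $\nabla K$ belong to $L^2(\R^{n+2})$, and $\partial_tK\in L^2(\R;H^{-1}(\R^{n+1}))$ by the equation. By Plancherel's theorem $\dhalf K\in L^2(\R^{n+2})$, so $K\in\E$. The identity \eqref{Keq} holds for $w\in C_c^\infty(\Omega)$. It extends to $\E_0$ because $\|w\|_{L^2(T_1(0))}\le\|\partial_\lambda w\|_{L^2(\Omega)}$ on that space.
\end{proof}

\subsection{Proof of Proposition \ref{P:point}}
We compare $u$ with the extension of Lemma \ref{L:id}, in which the resolvent is now replaced by the mollifier $P_\lambda$. Put
\[
F_0=\partial_\lambda(\lambda P_\lambda f),\qquad\Xi=A\nabla F_0-(\lambda\partial_tP_\lambda f)\,e_{n+1}.
\]
Then $F_0=\zeta_\lambda*f$ for some $\zeta\in C_c^\infty$ of integral one. For any $\zeta\in C_c^\infty$ we have
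\begin{gather*}
\nabla_x(\zeta_\lambda*f)=\zeta_\lambda*\nabla_xf,\qquad\lambda\partial_t(\zeta_\lambda*f)=(H_t\dhalf\zeta)_\lambda*\dhalf f,\\
\partial_\lambda(\zeta_\lambda*f)=-\sum_{j\le n}(x_j\zeta)_\lambda*\partial_jf-2\lambda\partial_t((t\zeta)_\lambda*f).
\end{gather*}
The function $H_t\dhalf\zeta$ has bounded support in $x$ and is $O((1+|t|)^{-3/2})$. Hence, for each aperture $a$,
\begin{equation}\label{F0}
N_a\big(|\nabla F_0|+\lambda|\partial_tF_0|+|\Xi|\big)\lesssim f^* .
\end{equation}
The $L^2$ norms of $\nabla F_0$, $\dhalf F_0$ and $\Xi$ at height $\lambda$ are $O(\min(1,\lambda^{-1}))$. So $\Xi\in L^2(\Omega)$, and $F_0\in\E$ with trace $f$. Since $\partial_tF_0=\partial_\lambda(\lambda\partial_tP_\lambda f)$, an integration by parts in $\lambda$ gives $\af(F_0,K)=\iint_\Omega\Xi\cdot\nabla K$, first for $K\in C_c^\infty(\overline\Omega)$ and then for all $K\in\E$.

Take $K$ from Lemma \ref{L:test} with $\varphi=\mathbf 1_{T_1(0)}\operatorname{sgn}(u-F_0)$. By \eqref{Keq} and \eqref{conormal},
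\[
\iint_{T_1(0)}|u-F_0|=\af(u-F_0,K)=\langle\psi,K(\cdot,0)\rangle-\iint_\Omega\Xi\cdot\nabla K .
\]
By \eqref{Kest}, the first term is at most $C\int|\psi(z)|(1+\|z\|)^{-n-3}dz\lesssim M\psi(0)$. For the second we average over the cubes $W_{\lambda/8}(z,\lambda)$, on which $|\Xi|\lesssim f^*(z)$ by \eqref{F0}. This gives
\begin{align*}
\iint_\Omega|\Xi||\nabla K|&\lesssim\int f^*(z)\int_0^\infty\frac{\lambda^{\alpha-1}\,d\lambda}{(1+\|z\|+\lambda)^{n+3+\alpha}}\,dz\\
&\lesssim\int\frac{f^*(z)\,dz}{(1+\|z\|)^{n+3}}\lesssim Mf^*(0).
\end{align*}
The hypotheses \eqref{coef} are invariant under translations and parabolic dilations. Hence, for all $z$ and $r$,
\begin{equation}\label{box}
\frac1r\fint_{T_r(z)}|u-F_0|\lesssim M\psi(z)+Mf^*(z).
\end{equation}

Now let $Y=(y,\lambda)\in\Gamma(z)$ and $W=W_{3\lambda/4}(Y)\subset T_{2\lambda}(z)$. By \eqref{F0} with a large aperture, $|F_0-F_0(Y)|\lesssim\lambda\inf_{Q_\lambda(z)}f^*\le\lambda Mf^*(z)$ on $W$. We apply \eqref{int} to $u-F_0(Y)$ and then use \eqref{box}:
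\[
\Big(\fint_{W_{\lambda/2}(Y)}|\nabla u|^2\Big)^{1/2}\lesssim\frac1\lambda\fint_W|u-F_0(Y)|\lesssim M\psi(z)+Mf^*(z).
\]
This is \eqref{B3}, and the proof of Theorem \ref{MainT} is complete.\qed

\section{The classical square function bound}\label{SS}

For completeness we prove the known inequality $\|S(v)\|_q\lesssim\|N(v)\|_q$ quoted in \eqref{SN-bound}. The proof is the good-$\lambda$ argument of \cite{DJK,Bro,Riv}, shortened by the old device of applying the operator to a power of a positive solution. Splitting $g=g_+-g_-$, we may assume that $g\ge0$ and hence $v\ge0$; the resulting bound $\|S(v)\|_q\lesssim\|g\|_q$ for signed $g$ is all that Section \ref{SR} uses.

We need the standard comparison between parabolic measure and the Green function, with the time lag removed by doubling; see \cite{Ny}, \cite[Chapter I]{HL} and \cite[Section 1.3]{AEN2}. Fix a large aperture $a$. For each cube $Q$ of radius $r$ there is a point $X_Q\in\bigcap_{z\in Q}\Gamma_a(z)$ such that the parabolic measure $\omega$ and the Green function $\mathsf G$ of $\LL^*$, taken at $X_Q$, satisfy
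\begin{equation}\label{CFMS}
\omega(Q)\gtrsim1,\qquad\omega(Q_\lambda(y))\lesssim\lambda^{n+1}\mathsf G(y,\lambda)\quad\text{for }y\in2Q,\ 0<\lambda<r .
\end{equation}

Let $U$ equal $\lambda\nabla v$ on a compact subset of $\Omega$ and zero elsewhere. Given $s,\varepsilon>0$, let $Q$ be a Whitney cube, of radius $r$, of the bounded open set $\{\Ar_a(U)>s\}$. Suppose that
\[
E=\{z\in Q:\Ar(U)(z)>2s,\ N_a(v)(z)\le\varepsilon s\}
\]
is not empty. For $z\in E$, the part of $\Gamma(z)$ above height $r$ lies in a cone $\Gamma_a(z')$ with $\Ar_a(U)(z')\le s$. Hence $\Ar(\mathbf 1_{\lambda<r}U)>s$ on $E$.

The function $w=(v+\varepsilon s)^{1/2}$ satisfies $\LL^*w=\frac14w^{-3}A\nabla v\cdot\nabla v\ge0$. By the maximum principle, $w$ dominates the Green potential of every bounded, compactly supported $\varphi$ with $0\le\varphi\le\LL^*w$. Thus $\iint\mathsf G\,\LL^*w\le w(X_Q)$. We have $w^2\le2\varepsilon s$ at $X_Q$ and on the cones with vertex in $E$. Therefore, by Fubini's theorem and \eqref{CFMS},
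\[
s^2\omega(E)\le\int_E\Ar(\mathbf 1_{\lambda<r}U)^2d\omega\lesssim(\varepsilon s)^{3/2}\iint_\Omega\mathsf G\,\LL^*w\lesssim(\varepsilon s)^2 .
\]
By Theorem \ref{T:Dir}, $|E|\le\delta(\varepsilon)|Q|$, where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. Summing over $Q$ and integrating against $s^{q-1}ds$ gives
\[
\|\Ar(U)\|_q^q\lesssim\delta(\varepsilon)\|\Ar_a(U)\|_q^q+\varepsilon^{-q}\|N_a(v)\|_q^q .
\]
The first term on the right is finite and is absorbed for small $\varepsilon$. Letting the compact set exhaust $\Omega$ finishes the proof.\qed

\begin{thebibliography}{AHLMT}

\bibitem[AAAHK]{AAAHK} M.~A. Alfonseca, P.~Auscher, A.~Axelsson, S.~Hofmann and S.~Kim, \emph{Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients}, Adv. Math. 226 (2011).

\bibitem[Aro]{Aro} D.~G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968).

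\bibitem[AtEN]{AtEN} A.~Ataei, M.~Egert and K.~Nystr\"om, \emph{The Kato square root problem for weighted parabolic operators}, Anal. PDE 18 (2025). Numbering as in arXiv:2209.11104.

\bibitem[AEN]{AEN} P.~Auscher, M.~Egert and K.~Nystr\"om, \emph{$L^2$ well-posedness of boundary value problems for parabolic systems with measurable coefficients}, J. Eur. Math. Soc. 22 (2020).

\bibitem[AEN2]{AEN2} P.~Auscher, M.~Egert and K.~Nystr\"om, \emph{The Dirichlet problem for second order parabolic operators in divergence form}, J. \'Ec. polytech. Math. 5 (2018). Numbering as in arXiv:1611.00944.

\bibitem[AHLMT]{AHLMT} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and Ph.~Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. 156 (2002).

\bibitem[AM]{AM} P.~Auscher and M.~Mourgoglou, \emph{Boundary layers, Rellich estimates and extrapolation of solvability for elliptic systems}, Proc. Lond. Math. Soc. 109 (2014).

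\bibitem[Bro]{Bro} R.~M. Brown, \emph{Area integral estimates for caloric functions}, Trans. Amer. Math. Soc. 315 (1989).

\bibitem[CMS]{CMS} R.~R. Coifman, Y.~Meyer and E.~M. Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985).

\bibitem[DJK]{DJK} B.~Dahlberg, D.~Jerison and C.~Kenig, \emph{Area integral estimates for elliptic differential operators with non-smooth coefficients}, Ark. Mat. 22 (1984).

\bibitem[Din]{Din} M.~Dindo\v{s}, \emph{The Regularity datum on time-varying graph domains and Dirichlet--Regularity duality}, arXiv:2609.18874.

\bibitem[DinD]{DinD} M.~Dindo\v{s} and L.~Dyer, \emph{Parabolic Regularity and Dirichlet boundary value problems}, Nonlinear Anal. 179 (2019); arXiv:1707.01001.

\bibitem[DLP]{DLP} M.~Dindo\v{s}, L.~Li and J.~Pipher, \emph{The $L^p$ regularity problem for parabolic operators}, arXiv:2410.23801.

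\bibitem[DinN]{DinN} M.~Dindo\v{s} and E.~Nystr\"om, \emph{A relation between the Dirichlet and the Regularity problem for parabolic equations}, arXiv:2409.09197.

\bibitem[DPP]{DPP} M.~Dindo\v{s}, S.~Petermichl and J.~Pipher, \emph{BMO solvability and the $A_\infty$ condition for second order parabolic operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).

\bibitem[DPU]{DPU} M.~Dindo\v{s}, J.~Pipher and M.~Ulmer, \emph{The $L^p$ regularity problem for parabolic operators with transversally independent coefficients}, arXiv:2509.06627.

\bibitem[FR]{FR} E.~B. Fabes and N.~M. Rivi\`ere, \emph{Singular integrals with mixed homogeneity}, Studia Math. 27 (1966).

\bibitem[FS]{FS} C.~Fefferman and E.~M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971).

\bibitem[HKMP1]{HKMP1} S.~Hofmann, C.~Kenig, S.~Mayboroda and J.~Pipher, \emph{Square function/non-tangential maximal function estimates and the Dirichlet problem for non-symmetric elliptic operators}, J. Amer. Math. Soc. 28 (2015).

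\bibitem[HKMP2]{HKMP2} S.~Hofmann, C.~Kenig, S.~Mayboroda and J.~Pipher, \emph{The regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients}, Math. Ann. 361 (2015).

\bibitem[HL]{HL} S.~Hofmann and J.~L. Lewis, \emph{The Dirichlet problem for parabolic operators with singular drift terms}, Mem. Amer. Math. Soc. 151 (2001).

\bibitem[JK]{JK} D.~Jerison and C.~Kenig, \emph{The Dirichlet problem in nonsmooth domains}, Ann. of Math. 113 (1981).

\bibitem[KP]{KP} C.~Kenig and J.~Pipher, \emph{The Neumann problem for elliptic equations with nonsmooth coefficients}, Invent. Math. 113 (1993).

\bibitem[LSU]{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and quasi-linear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem[Ny]{Ny} K.~Nystr\"om, \emph{The Dirichlet problem for second order parabolic operators}, Indiana Univ. Math. J. 46 (1997).

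\bibitem[PPU]{PPU} M.~Pasquariello, J.~Pipher and M.~Ulmer, \emph{The $L^p$ regularity problem for elliptic operators with transversally independent coefficients and BMO antisymmetric part}, arXiv:2611.41677.

\bibitem[Riv]{Riv} J.~Rivera-Noriega, \emph{Absolute continuity of parabolic measure and area integral estimates in non-cylindrical domains}, Indiana Univ. Math. J. 52 (2003).

\bibitem[U]{U} M.~Ulmer, \emph{Perturbation theory for the parabolic Regularity and Neumann problem}, arXiv:2408.12529.

\end{thebibliography}

\end{document}
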